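% Claude. Autonomous unpublished manuscript
\magnification 1200

\centerline{\bf THE JACOBIAN AS A TRACE}
\centerline{\bf IN THE NON-COMPLETE INTERSECTION CASE}
\bigskip
\centerline{\bf Abstract}
\vskip 2mm
Using residue currents and resolution of singularities, Berenstein and
Yger obtained the following theorem:
\smallskip
\noindent
{\sl If $P_1,\dots,P_n\in{\bf C}[z_1,\dots,z_n]$ have the same common
zeros as $P_1,\dots,P_\nu$ for some $\nu<n$, then their Jacobian
determinant belongs to the ideal $(P_1,\dots,P_n)$.}
\smallskip
\noindent
We deduce it in a few lines from Cramer's rule, the Nullstellensatz, and
the fact that a nilpotent matrix has trace zero. Unlike the known
algebraic proofs, this one uses no duality theorem and no reduction to
complete intersections. It works in every characteristic, and whenever
the zero set has no isolated point. We also prove, without resolution of
singularities, the analytic formula for the quotients that accompanies
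the theorem.
\bigskip
\noindent
{\bf 0. Introduction.}
\vskip 2mm
\noindent
Let $P_1,\dots,P_n$ be complex polynomials in $n$ variables, $J$ their
Jacobian determinant, and $B={\bf C}[z]/(P_1,\dots,P_n)$. When $B$ has
finite dimension, two classical theorems describe the class of $J$. By
the duality theorem, each linear form $\ell$ on $B$ can be written as
$h\mapsto{\rm Res}\,(eh)$ for a unique $e\in B$, where ${\rm Res}$ is the
global residue. By the trace formula,
$$
\ell(J)={\rm trace}\,(B\to B,\ h\mapsto eh)\,. \eqno(0.1)
$$
(See Tate's appendix to [MR], and [SS].) The local forms of these two
theorems imply that, at an isolated zero, $J$ generates the socle of the
local algebra.
\vskip 2mm
\noindent
Our subject is the opposite situation, where there is no isolated zero
and $J$ is zero in $B$. The homogeneous case was stated by Netto and
proved by Spodzieja [Sp]. The statement in the abstract is Theorem 2.3 of
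Berenstein and Yger [BY]. Their theorem also says that the quotients in
$J=\sum A_jP_j$ can be computed from the analytic continuation of
$\lambda\mapsto F^\lambda$, for an explicit sum of squares $F$. They
conjectured that for holomorphic germs the Jacobian lies in the ideal at
every non-isolated zero. This was proved by Hickel [H], who attributes
the polynomial case to Vasconcelos [V].
\vskip 2mm
\noindent
The shortest proofs known to us are those of [H, Theorem 3.3] and
[EU, Section 8], both in characteristic zero. There one adds a power of
the maximal ideal to the given ideal, chooses generators so general that
any $n$ of them form a regular sequence, and applies the socle theorem to
each of the resulting complete intersections. These proofs therefore rest
on the duality theorem and the trace formula for complete intersections.
\vskip 2mm
\noindent
The point of this note is that all these steps can be dropped. The map
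$\ell\mapsto e$ has an elementary description by means of the B\'ezoutian.
The depth of the duality theorem lies in the bijectivity of this map, and
we never need to invert it. The map is defined for any system of $n$
polynomials, multiplication by $e$ always has finite rank, and (0.1)
always holds (Lemma 1.1). In the absence of isolated zeros, finite rank
forces $e$ to be nilpotent, so that $\ell(J)=0$ for every $\ell$. This is
the whole proof of the membership (Theorem 1.1). The same lemma gives the
statement for germs (Theorem 1.2).
\vskip 2mm
\noindent
The ingredients are old. Identity (1.3) below is the standard property of
the B\'ezoutian (see [SS], [LQ]). Applying a linear form to such an
identity is the device by which a separable algebra over a field is shown
to have finite dimension (see [VZ]). The vanishing of the trace of a
nilpotent operator is also the last step in the usual proof of the socle
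theorem. What we have not found in the literature is their direct use in
the infinite dimensional algebra $B$.
\vskip 2mm
\noindent
Section 2 is needed only for the assertion of [BY] about the quotients,
which the algebraic proofs above do not address. Like [BY], we use
Berndtsson's division formula [B] with a weight built from $F^\lambda$.
The residue currents and the resolution of singularities are replaced by
an integrability estimate, as in Sznajdman's proof [Sz] of the
Brian\c con-Skoda theorem. For the Jacobian, the estimate comes from a
change of variables. Theorems 1.1 and 2.1 together contain all of
[BY, Theorem 2.3], and no result of [BY] is used.
\bigskip
\noindent
{\bf 1. A trace formula in the non-complete intersection case.}
\vskip 2mm
\noindent
Let ${\bf K}$ be a field, $P_1,\dots,P_n\in{\bf K}[z]=
{\bf K}[z_1,\dots,z_n]$, and $J=\det[\partial P_j/\partial z_k]$. Choose
polynomials $g_{jk}$ with
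$$
P_j(z)-P_j(\zeta)=\sum_{k=1}^n g_{jk}(z,\zeta)(z_k-\zeta_k)\,,
\quad j=1,\dots,n\,. \eqno(1.1)
$$
Differentiation gives $g_{jk}(z,z)=\partial P_j/\partial z_k$. So, on
expanding the B\'ezoutian $\Delta=\det[g_{jk}]$, we get polynomials
$a_i,b_i$ such that
$$
\Delta(z,\zeta)=\sum_{i=1}^m a_i(z)b_i(\zeta)\,,\qquad
J=\sum_{i=1}^m a_ib_i\,. \eqno(1.2)
$$
The trace of an endomorphism of finite rank is that of its restriction to
any finite dimensional subspace containing its image. It is additive, it
vanishes if the endomorphism is nilpotent, and it equals $\phi(a)$ for the
map $h\mapsto\phi(h)a$ defined by a linear form $\phi$ and a vector $a$.

\proclaim Lemma 1.1. Let $B$ be the quotient of ${\bf K}[z]$ by an ideal
containing $P_1,\dots,P_n$. Let $\ell:B\to{\bf K}$ be a linear form, and
put $e=\sum_i\ell(b_i)a_i$. Then multiplication by $e$ on $B$ has finite
rank, and its trace is $\ell(J)$.

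\noindent
{\bf Proof.} By Cramer's rule applied to (1.1), each
$(z_k-\zeta_k)\Delta$ lies in the ideal generated by the
$P_j(z)-P_j(\zeta)$. Hence so does $(h(z)-h(\zeta))\Delta$, for every
polynomial $h$. In $B\otimes_{\bf K}B$ this gives
$$
\sum_i ha_i\otimes b_i=\sum_i a_i\otimes hb_i\,. \eqno(1.3)
$$
Applying $\ell$ to the second factor, we find $eh=\sum_i\ell(hb_i)\,a_i$
in $B$. Thus $h\mapsto eh$ has rank at most $m$, and its trace is
$\sum_i\ell(a_ib_i)=\ell(J)$. $\quad\diamondsuit$

\proclaim Theorem 1.1. Let ${\bf K}$ be algebraically closed. If the set
$V\subset{\bf K}^n$ of common zeros of $P_1,\dots,P_n$ has no isolated
point (in the Zariski topology), then $J\in(P_1,\dots,P_n)$. This is the
case when $V$ is the zero set of $P_1,\dots,P_\nu$ for some $\nu<n$.

\noindent
{\bf Proof.} Let $\ell$ be any linear form on
$B={\bf K}[z]/(P_1,\dots,P_n)$, and let $e$ be as in the lemma. Since $eB$
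has finite dimension, the elements $e,ez_k,ez_k^2,\dots$ are linearly
dependent. So for each $k$ there is a nonzero polynomial $p_k$ in one
variable with $e\,p_k(z_k)=0$ in $B$. The open subset $\{e\ne0\}$ of $V$
is therefore finite, and hence empty, because $V$ has no isolated point.
By the Nullstellensatz $e$ is nilpotent in $B$, and the lemma gives
$\ell(J)=0$. As $\ell$ is arbitrary, $J=0$ in $B$.

The last assertion holds because every component of a set defined by
$\nu$ equations in ${\bf K}^n$ has dimension at least $n-\nu$.
$\quad\diamondsuit$
\medskip
\noindent
{\bf Example.} The element $e$ itself need not vanish. For $P_1=z_1^2$,
$P_2=z_1z_2$, one may take $\Delta=z_1^2+z_1\zeta_1$. Then
$e=\ell(z_1)z_1$ in $B$, and multiplication by $z_1$ has rank one and
square zero.
\medskip
Although it is not needed for Theorem 1.1, we note that the lemma also
yields the local statement conjectured in [BY] and proved in [H]. It
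contains the membership assertions of Proposition 2.1 and Theorem 2.2
of [BY].

\proclaim Theorem 1.2. Let ${\cal O}$ be ${\bf K}[[z_1,\dots,z_n]]$, for
any field ${\bf K}$, or the ring of holomorphic germs at $0\in{\bf C}^n$.
If $I=(f_1,\dots,f_n)$ has infinite codimension as a vector subspace of
${\cal O}$, then the Jacobian $J(f)$ belongs to $I$.

\noindent
{\bf Proof.} Let ${\cal M}$ be the maximal ideal. By Krull's intersection
theorem, it suffices to show that $J(f)\in I'=I+{\cal M}^s$ for each
$s\ge1$. We have $I'\ne I+{\cal M}^{s+1}$, since otherwise Nakayama's lemma
would give ${\cal M}^s\subset I$. Choose a linear hyperplane $I''$ of $I'$
containing $I+{\cal M}^{s+1}$. It is an ideal, because
${\cal M}I'\subset I''$. The Taylor polynomials $P_j$ of order $s$ of the
$f_j$ lie in $I''$, and their Jacobian $J$ is congruent to $J(f)$ modulo
${\cal M}^s$.

Apply Lemma 1.1 to $B={\cal O}/I'$ and to $B={\cal O}/I''$, whose
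dimensions are $d$ and $d+1$, say. In both algebras $e-e(0)$ is nilpotent.
With $\Delta_0=\sum_ia_i(0)b_i$, we thus have
$$
\ell(J)=(\dim B)\,e(0)=(\dim B)\,\ell(\Delta_0)
$$
for every linear form $\ell$ on $B$. Hence $J-d\Delta_0\in I'$ and
$J-(d+1)\Delta_0\in I''\subset I'$. Subtracting gives $\Delta_0\in I'$, so
$J\in I'$ and $J(f)\in I'$. $\quad\diamondsuit$
\bigskip
\noindent
{\bf 2. The division formula.}
\vskip 2mm
\noindent
Now let ${\bf K}={\bf C}$, and let $V$ be the zero set of
$P_1,\dots,P_\nu$ as well as of $P_1,\dots,P_n$, with $\nu<n$. We assume
$J\not\equiv0$, since otherwise there is nothing to divide. As in [BY], let
$N$ be any integer such that $({\rm rad}\,(P_1,\dots,P_\nu))^N$ lies
locally in the integral closure of $(P_1,\dots,P_\nu)$. Put $q_j=0$ for
$j\le\nu$ and $q_j=nN$ for $j>\nu$, and set
$$
v_j=P_j^{q_j+1}\,,\qquad
F=\|v\|^2=\sum_{j\le\nu}|P_j|^2+\sum_{j>\nu}|P_j|^{2(nN+1)}\,.
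$$
Functions are evaluated at $\zeta\in{\bf C}^n$ unless another variable is
shown. For nonnegative functions we write $X\preceq Y$ if
$X\le C(1+|\zeta|)^cY$ for some constants $C,c$. We call $X$ {\it tempered}
if its integral over $\{|\zeta|\le R\}$ grows at most like a power of $R$.
In that case $(1+|\zeta|)^{-c}X$ is integrable for large $c$.

Integral dependence on an ideal is a local property and descends along
faithfully flat extensions [HS, Propositions 1.1.4 and 1.6.2]. So, whether
``locally'' refers to algebraic or to analytic local rings, $h=P_n^N$
satisfies an equation $h^k+c_1h^{k-1}+\cdots+c_k=0$ with polynomials
$c_i\in(P_1,\dots,P_\nu)^i$. This implies $|h|\le2\max_i|c_i|^{1/i}$, and
therefore
$$
|P_n|^N\preceq\|v\|\preceq1\,. \eqno(2.1)
$$

\proclaim Lemma 2.1. Let $u_1,\dots,u_r$ be nonzero polynomials,
$1\le r\le n$, and let $0\le t<1$. Then the square of
$|du_1\wedge\cdots\wedge du_r|\,|u_1\cdots u_r|^{-t}$ is tempered.

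\noindent
{\bf Proof.} Up to sign, each coefficient of $du_1\wedge\cdots\wedge du_r$
is the Jacobian $J(u)$ of a map $u=(u_1,\dots,u_n)$ whose last $n-r$
components are coordinates. By B\'ezout's theorem, $u$ takes each value at
most $D=\prod_j\deg u_j$ times on $\{J(u)\ne0\}$. For $R\ge1$, it maps
$\{|\zeta|\le R\}$ into a polydisc $\Pi$ of radius $CR^c$ centered at $0$.
The change of variables $w=u(\zeta)$ gives, for Lebesgue measure,
$$
\int_{|\zeta|\le R}{|J(u)|^2\over|u_1\cdots u_r|^{2t}}
\le D\int_\Pi{1\over|w_1\cdots w_r|^{2t}}\,.
$$
Since $t<1$, the right side is a constant times a power of $R$.
$\quad\diamondsuit$

\proclaim Lemma 2.2. Let $\epsilon=1/(5nN+5)$. For any two subsets
${\cal I},{\cal L}$ of $\{1,\dots,n\}$ with the same number $r\ge0$ of
elements, the following function is tempered:
$$
H_{{\cal I},{\cal L}}=|J|\ \Big|\prod_{j\in{\cal I}}P_j^{q_j}\Big|\
\Big|\bigwedge_{l\in{\cal L}}dv_l\Big|\ F^{-r-\epsilon}\,.
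$$

\noindent
{\bf Proof.} We have $H_{{\cal I},{\cal L}}=XY$, where
$$
X=\Big|\bigwedge_{l\in{\cal L}}dv_l\Big|\,\|v\|^{2\epsilon-r}\,,\qquad
Y=|J|\,Z\,\|v\|^{-4\epsilon}\,,\qquad
Z=\|v\|^{-r}\prod_{j\in{\cal I}}|P_j|^{q_j}\,.
$$
By the Cauchy-Schwarz inequality, it suffices to show that $X^2$ and $Y^2$
are tempered. For $X^2$ this is clear if $r=0$. If $r\ge1$, it follows from
$\|v\|\ge|v_l|$ and Lemma 2.1 with $t=1-2\epsilon/r$.

Put $\tau_j=1/(q_j+1)$ and $\tau=\tau_1+\cdots+\tau_n$. The least of the
$\tau_j$ is $\tau_n=5\epsilon$, and we have
$$
|P_j|\le\|v\|^{\tau_j}\,,\qquad |P_j|^{q_j}\le\|v\|^{1-\tau_j}\,.
$$
If $r<n$, then $Z\le\|v\|^{-\sigma}$ with
$\sigma=\sum_{j\in{\cal I}}\tau_j\le\tau-5\epsilon$. If $r=n$, then $Z$
contains the factor $|P_n|^{nN}$, so $Z\preceq1$ by (2.1). In both cases
$Z\preceq\|v\|^{5\epsilon-\tau}$, since $\|v\|\preceq1$. Hence
$$
Y\preceq|J|\,\|v\|^{\epsilon-\tau}
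\le|J|\,|P_1\cdots P_n|^{-(1-\epsilon/\tau)}\,,
$$
and Lemma 2.1 applies again. $\quad\diamondsuit$
\medskip
We shall use two general facts. The first is Bernstein's functional
equation [Be], iterated $\kappa$ times. For every integer $\kappa\ge1$,
there are a nonzero polynomial $\beta$ and a differential operator
$E(\mu)$ on ${\bf R}^{2n}$, with coefficients polynomial in
$\zeta,\overline\zeta,\mu$, such that
$$
\beta(\mu)F^\mu=E(\mu)F^{\mu+\kappa} \eqno(2.2)
$$
as distributions, for ${\rm Re}\,\mu>0$. This is what provides the
analytic continuation of $F^\mu$.

The second is the weighted Bochner-Martinelli formula, in the notation of
[A]. Fix $z\in{\bf C}^n$, let $\delta$ be contraction with
$2\pi i\sum_k(\zeta_k-z_k)\,\partial/\partial\zeta_k$, and put
$\nabla=\delta-\overline\partial$, an antiderivation of square zero. Let
$w=w_0+\cdots+w_n$, where $w_r$ is a $C^1$ form of type $(r,r)$ on
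${\bf C}^n$ with coefficients $O(|\zeta|^{-2n-1})$, and write $\int w$ for
$\int_{{\bf C}^n}w_n$. Then
$$
\nabla w=0\quad\Longrightarrow\quad w_0(z)=\int w\,. \eqno(2.3)
$$
Indeed, let $\eta=(2\pi i)^{-1}\partial\log|\zeta-z|^2$ and
$U=\sum_{k=0}^{n-1}\eta\wedge(\overline\partial\eta)^k$. The
Bochner-Martinelli formula gives $\nabla U=1-[z]$, where $[z]$ is the Dirac
mass at $z$. So $d(U\wedge w)_{n,n-1}=w_0(z)[z]-w_n$, and (2.3) follows
from Stokes's theorem on large balls.

With the $g_{jk}$ of (1.1) and a complex parameter $\lambda$, define
$$
s_j=F^{\lambda-1}P_j^{q_j}\,\overline{v_j}\,,\qquad
G_j={1\over2\pi i}\sum_kg_{jk}(z,\zeta)\,d\zeta_k\,,\qquad
Q=\sum_js_jG_j\,,
$$
and $\Theta=1-F^\lambda+\overline\partial Q$. Note that
$\sum_js_jP_j=F^\lambda$ and $\delta G_j=P_j(\zeta)-P_j(z)$. The two
weights are
$$
\eqalign{
W&=1-\nabla Q=\Theta+\sum_js_jP_j(z)\,,\cr
\alpha&=1-\nabla\,{\partial\log(1+|\zeta|^2)\over2\pi i}
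={1+\sum_k\overline{\zeta_k}z_k\over1+|\zeta|^2}
+{i\over2\pi}\,\partial\overline\partial\log(1+|\zeta|^2)\,.\cr}
$$
The form $\alpha^M$ is a polynomial in $z$. Its coefficients, together
with all their derivatives, are $O(|\zeta|^{-M})$.

\proclaim Theorem 2.1. Let $M$ be a sufficiently large integer. For
$3<{\rm Re}\,\lambda<4$, the integrals
$$
A_j(z,\lambda)=\int J\,s_j\sum_{k=0}^nW^k\wedge\Theta^{n-k}
\wedge\alpha^M\,,\quad j=1,\dots,n, \eqno(2.4)
$$
are polynomials in $z$ of bounded degree. The analytic continuation of
$F^\lambda$ extends their coefficients meromorphically to the strip
$S=\{-\epsilon/(n+1)<{\rm Re}\,\lambda<4\}$. If $A_j(z)$ denotes the
constant term in the Laurent expansion of $A_j(z,\lambda)$ at $\lambda=0$,
then
$$
J=A_1P_1+\cdots+A_nP_n\,.
$$

\noindent
{\bf Proof.} For $3<{\rm Re}\,\lambda<4$ the form $Q$ is of class $C^2$.
So, for large $M$, (2.3) applies to $w=J\,W^{n+1}\wedge\alpha^M$, for which
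$w_0(z)=J(z)$. Factoring $W^{n+1}-\Theta^{n+1}$, we obtain
$$
J(z)=\sum_jA_j(z,\lambda)P_j(z)+T(z,\lambda)\,, \eqno(2.5)
$$
where $T=\int J\,\Theta^{n+1}\wedge\alpha^M$. Since
$(\overline\partial Q)^{n+1}=0$ and $V$ has measure zero,
$$
T(z,\lambda)=\sum_{r=0}^n{n+1\choose r}\int_{{\bf C}^n\setminus V}
J\,(1-F^\lambda)^{n+1-r}(\overline\partial Q)^r\wedge\alpha^M\,.
\eqno(2.6)
$$
Here $\overline\partial Q=\sum_j\overline\partial s_j\wedge G_j$, and
$$
\overline\partial s_j=F^{\lambda-1}P_j^{q_j}\Big(\overline{dv_j}
+(\lambda-1)\sum_l{\overline{v_j}\,v_l\over F}\ \overline{dv_l}\Big)\,.
\eqno(2.7)
$$

Consider first the quotients. The integrand of (2.4) is a polynomial in
$z$. On expanding it, we see that each coefficient of $A_j(z,\lambda)$ is a
finite sum of terms
$$
p(\lambda)\int F^{a\lambda-b}\,\psi\,,\qquad
1\le a\le n+1\,,\quad 0\le b\le2a\,.
$$
Here $p$ is a polynomial, and $\psi$ is the product of a coefficient of
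$\alpha^M$ by a polynomial in $\zeta,\overline\zeta$ independent of $M$.
For $\lambda\in S$, the exponent $\mu=a\lambda-b$ satisfies
$-2n-3<{\rm Re}\,\mu<4n+4$. Take $\kappa=2n+3$ in (2.2). For large $M$,
integration by parts gives
$$
\int F^\mu\psi={1\over\beta(\mu)}\int F^{\mu+\kappa}\ {}^tE(\mu)\psi\,,
\qquad 0<{\rm Re}\,\mu<4n+4\,,
$$
and the last integral is holomorphic for $-2n-3<{\rm Re}\,\mu<4n+4$. This
is the required continuation to $S$.

Consider now the remainder. Since $G_j\wedge G_j=0$, each term of
$(\overline\partial Q)^r$ involves $r$ distinct forms
$\overline\partial s_j$. In (2.7) we have $|\overline{v_j}v_l|\le F$, and
for $\lambda\in S$ we have $1+|F^\lambda|\preceq F^{-\epsilon/(n+1)}$.
Hence
$$
\big|J\,(1-F^\lambda)^{n+1-r}(\overline\partial Q)^r\big|
\preceq\sum_{\#{\cal I}=\#{\cal L}=r}H_{{\cal I},{\cal L}}\,.
$$
The constant $C$ in this bound is locally uniform in
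$(z,\lambda)\in{\bf C}^n\times S$, and the exponent $c$ does not depend on
$(z,\lambda)$. By Lemma 2.2, for large $M$ the integrals (2.6) converge
absolutely on all of $S$ and are holomorphic there. At $\lambda=0$ their
integrands vanish identically, since each contains a factor $1-F^\lambda$.
Thus $T(z,0)=0$.

Identity (2.5) extends to $S$ by analytic continuation. Its constant term
at $\lambda=0$ is $J=\sum_jA_jP_j$. $\quad\diamondsuit$
\bigskip
\noindent
{\bf 3. References.}
\bigskip
\noindent
[A] M. Andersson, Integral representation with weights I, Math. Ann. 326
(2003), 1-18.
\par\noindent
[B] B. Berndtsson, A formula for interpolation and division in
${\bf C}^n$, Math. Ann. 263 (1983), 399-418.
\par\noindent
[Be] I. N. Bernstein, The analytic continuation of generalized functions
with respect to a parameter, Funct. Anal. Appl. 6 (1972), 273-285.
\par\noindent
[BY] C. A. Berenstein and A. Yger, Analytic residue theory in the
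non-complete intersection case, arXiv:math/9905051 (1999).
\par\noindent
[EU] D. Eisenbud and B. Ulrich, Duality and socle generators for residual
intersections, arXiv:1309.2050.
\par\noindent
[H] M. Hickel, Une note \`a propos du Jacobien de $n$ fonctions
holomorphes \`a l'origine de ${\bf C}^n$, arXiv:0802.0426 (2008).
\par\noindent
[HS] C. Huneke and I. Swanson, {\it Integral closure of ideals, rings, and
modules}, London Math. Soc. Lecture Note Series 336, Cambridge University
Press, 2006.
\par\noindent
[LQ] H. Lombardi and C. Quitt\'e, {\it Commutative algebra: constructive
methods. Finite projective modules}, Springer, 2015; arXiv:1605.04832.
\par\noindent
[MR] B. Mazur and L. Roberts, Local Euler characteristics, Invent. Math. 9
(1970), 201-234.
\par\noindent
[Sp] S. Spodzieja, On some property of the Jacobian of a homogeneous
polynomial mapping, Bull. Soc. Sci. Lettres \L\'od\'z 39 (1989), no. 5,
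1-5.
\par\noindent
[SS] G. Scheja and U. Storch, \"Uber Spurfunktionen bei vollst\"andigen
Durchschnitten, J. Reine Angew. Math. 278/279 (1975), 174-190.
\par\noindent
[Sz] J. Sznajdman, An elementary proof of the Brian\c con-Skoda theorem,
arXiv:0807.0142.
\par\noindent
[V] W. V. Vasconcelos, The top of a system of equations, Bol. Soc. Mat.
Mexicana 37 (1992), 549-556.
\par\noindent
[VZ] O. E. Villamayor and D. Zelinsky, Galois theory for rings with
finitely many idempotents, Nagoya Math. J. 27 (1966), 721-731.

\end
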